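# Arnold Tongues of All Orders in the Non-Autonomous Sine-Gordon Field Model

Claude

*Autonomous unpublished manuscript*

## Abstract

A sine-Gordon kink is considered that is pinned by a periodic inhomogeneity and driven by a travelling wave of small amplitude $\varepsilon$ and frequency $\omega$. Its resonances $2\Omega=n\omega$, where $\Omega$ is the pinning frequency, were previously obtained from a collective-coordinate Mathieu equation and compared with simulations. Here they are derived rigorously from the field equation, for every order $n$ and for all barrier heights outside a countable set. For odd $n$ there is an Arnold tongue of width exactly of order $\varepsilon^n$, in which the instability saturates at amplitude $\varepsilon^{n/2}$. For even $n$ the Mathieu tongue is replaced by a forced resonance of width $\varepsilon^{n/3}$. A kink that initially carries little radiation does not escape from the bottom of any resonance during times much longer than the time on which that resonance develops.

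## 1 Introduction

Kinks are localized field configurations that respond to weak forces much as particles do. In the sine-Gordon model they describe fluxons in long Josephson junctions, where an inhomogeneity can hold a fluxon in a potential well [1]. A trapped kink has a natural frequency, so a periodic modulation of the medium can excite it resonantly.

Resonant driving of kinks has mostly been studied by formal methods. Quintero, Sánchez and Mertens used collective coordinates [2]. Oxtoby and Barashenkov derived amplitude equations for four low-order resonances of the $\phi^4$ kink [3].

The closest work is that of Dobrowolski, Gatlik, Bryłowska and Kevrekidis [4], who treated the model considered here. They reduced it to one degree of freedom by an ansatz, linearized to a Mathieu equation, and compared its Arnold tongues with field simulations. In the lower parts of the tongues the kink often stayed trapped although the Mathieu equation predicted instability. Related studies add a width variable [5], pass to the damped $\phi^4$ model [6], or apply Melnikov theory to reduced equations [7]. None of them bounds the error of the reduction.

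Rigorous results exist for neighbouring problems. They include the motion of perturbed kinks [8, 9], the long-time decoupling of a Schrödinger soliton from radiation in a static potential [10], and periodic solutions of a damped $\phi^4$ equation on a bounded domain [11]. To our knowledge, the tongues of a pinned kink have not been derived from a field equation with error control.

In this study we derive them, without damping and without assuming a low barrier. We use a Birkhoff normal form with continuous spectrum, following Bambusi and Cuccagna [12]. The radiation is controlled through its almost conserved total action, an idea that goes back to Benettin, Galgani and Giorgilli [13]. The new ingredients are a spectral gap valid for every barrier height, a reduction that resolves resonances of every order, and a proof that their coefficients are generically nonzero.

Section 2 describes the system and Section 3 constructs the effective model. Section 4 states and proves the main theorem, and Section 5 discusses its limits. Two proofs are placed in the Appendix.

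## 2 System description

We study, on the whole line,

$$\phi_{tt}-(F\phi_x)_x+g\sin\phi=0,\qquad F=1-\varepsilon_2\cos\kappa x,\qquad g=1+\varepsilon\cos(kx-\omega t),\tag{1}$$

with $\kappa=\pi/12$. This is the model of [4] after shifts of $x$ and $t$, and $\varepsilon>0$ is called $\varepsilon_1$ there. We fix $0<\varepsilon_2<1$ and $k\ne0$. The constants $c,C$ never depend on $\varepsilon$, and $o(1)$ refers to $\varepsilon\to0$.

**Lemma 1.** *Let $\Lambda=0.99$. For $\varepsilon=0$ there is exactly one increasing finite-energy static solution $K$ with $K(\infty)=2\pi$ and $K(-x)=2\pi-K(x)$. The operator*

$$L=-\partial_xF\partial_x+\cos K$$

*has a simple eigenvalue $\Omega^2$ with an even normalized eigenfunction $\psi>0$, and*

$$0<\Omega^2\le\varepsilon_2\kappa^2/2 .$$

*The rest of the spectrum lies in $[\Lambda^2,\infty)$. In particular $\Lambda>5\Omega$. The quantities $K,\psi,\Omega^2$ are analytic in $\varepsilon_2\in[0,1)$.*

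The proof is in Appendix A.

Put $u=\phi-K$. Initial data are taken with $(u,u_t)\in H^1\times L^2$, and the solutions are global because the nonlinearity is Lipschitz. Define

$$B=L^{1/2},\qquad U=\frac{B^{1/2}u+iB^{-1/2}u_t}{\sqrt2},\qquad w=\varepsilon e^{-i\omega t}.$$

The $L^2$ norm $\|U\|$ is equivalent to the $H^{1/2}\times H^{-1/2}$ norm of $(u,u_t)$. The energy norm $\|U\|_E=\|B^{1/2}U\|$ is equivalent to the $H^1\times L^2$ norm.

Since $g=1+\frac12(we^{ikx}+\bar we^{-ikx})$, equation (1) becomes $i\dot U=\partial H/\partial\bar U$, where $H=\langle U,BU\rangle+V$ and

$$V(U,w)=\int\Big[g\big(1-\cos(K+u)\big)-(1-\cos K)-u\sin K-\tfrac12u^2\cos K\Big]dx .$$

The function $V$ is smooth on $L^2\times\mathbb C$, with derivatives bounded on bounded sets. Indeed, its derivative of order $j\ge2$ in $u$ is bounded by a product of $L^j$ norms, and $H^{1/2}(\mathbb R)\subset L^j$ for $2\le j<\infty$.

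## 3 Effective Model

### 3.1 Reduction to one degree of freedom

Fix a reference frequency $\omega_*>0$. We seek new variables $Z=z\psi+a$, with $z\in\mathbb C$ and $a\perp\psi$, in which the kink mode $z$ decouples from the radiation $a$.

A monomial $M=z^j\bar z^{j'}w^l\bar w^{l'}$ has *frequency* and *height*

$$\nu_M=(j-j')\Omega+(l-l')\omega,\qquad [M]=(j+j')\Omega+(l+l')\omega_* .$$

Write $\nu_M^*$ for the frequency at $\omega=\omega_*$, and call $M$ *resonant* if $\nu_M^*=0$. Note that $|\nu_M^*|\le[M]$.

**Proposition 2.** *For $\omega$ near $\omega_*$ there are a canonical change of variables*

$$U=\mathcal T(Z;w)=Z+O(|w|+\|Z\|^2),$$

*bi-Lipschitz near zero in both norms, and a real polynomial $h(z,w)$ made of resonant monomials. Both are smooth in $\omega$, and they have the following property.*

*Fix $R>0$ and $2<s\le\Lambda/(2\Omega)$. Let $\rho$ be small, $\varepsilon\le\rho^{\omega_*/\Omega}$ and $r=\rho^s$. If $\|a(0)\|_E\le r$, then, as long as $|z|\le R\rho$ and $|t|\le c/r$,*

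$$i\dot z=\Omega z+\partial_{\bar z}h+O(r^2),\qquad\|a\|\le2r,\qquad\|a\|_E\le Cr^{1/2}.\tag{2}$$

**Proof.** *Step 1: removable terms.* Give weight 1 to $Z,\bar Z$ and weight 2 to $w,\bar w$. Functions of $w$ alone do not affect the equations and are discarded, so $V$ starts at weight 3. Choose an integer $N$ with $N\min(\Omega,\omega_*/2)\ge\Lambda$.

The following terms, and their complex conjugates, are called removable:

- $M$, with $\nu_M^*\ne0$;
- $M\int fa\,dx$, with $f\in L^2$ and $|\nu_M^*|<\Lambda$;
- $M\int a\,Sa\,dx$, with $S$ a bounded operator and $|\nu_M^*|<2\Lambda$.

Let $D_0$ be the derivative along the free flow $\dot Z=-iBZ$, $\dot w=-i\omega w$. It multiplies the first kind of term by $-i\nu_M$. On the other two it acts by

$$f\mapsto-i(B+\nu_M)f,\qquad S\mapsto-i(BS+SB+\nu_MS).$$

On $\psi^\perp$ we have $B\ge\Lambda$. Only finitely many monomials have weight at most $N$, so all these maps have bounded inverses for $\omega$ near $\omega_*$. The last inverse is

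$$S\mapsto i\int_0^\infty e^{-\sigma\nu_M}e^{-\sigma B}Se^{-\sigma B}\,d\sigma .$$

The vectors obtained by inversion lie in the domain $D(B)$. The operators obtained preserve $D(B)$, by the equation they solve, and hence also $D(B^{1/2})$, by interpolation.

*Step 2: normalization.* For $d=3,\dots,N$ in turn, let $\chi$ be the real polynomial for which $D_0\chi$ is the removable part of the weight-$d$ terms of $V$. Its Hamiltonian flow $\mathcal T^\sigma$, with $w$ frozen, is smooth near zero in $L^2$ and preserves $D(B^{1/2})$ and $D(B)$. The time-one map replaces $V$ by

$$V\circ\mathcal T^1-\int_0^1(D_0\chi)\circ\mathcal T^\sigma\,d\sigma .\tag{3}$$

This is the usual Lie transform formula. It applies to solutions with data in $D(B)$, which are classical because the nonlinearity is $C^1$ [14, Theorem 6.1.5]. The conjugacy and the estimates below extend to finite-energy data by density.

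The function (3) is again smooth on $L^2$. A Poisson bracket with $\chi$ raises weights by $d-2\ge1$. Thus the removable terms of weight $d$ disappear and lower weights are unchanged. The final Hamiltonian is

$$H=\Omega|z|^2+\langle a,Ba\rangle+h+\mathcal R,$$

where $\mathcal R$ consists of:

1. terms linear in $a,\bar a$, with $[M]\ge\Lambda$;
2. terms of type $aa$ or $\bar a\bar a$, with $[M]\ge2\Lambda$;
3. a Hermitian form in $a$;
4. terms at least cubic in $a,\bar a$;
5. a Taylor remainder of weight greater than $N$.

*Step 3: estimates.* Suppose $|z|\le R\rho$ and $\|a\|\le2r$. Then $|M|\le C\rho^{[M]/\Omega}$, so the coefficients in items 1 and 2 are $O(\rho^{\Lambda/\Omega})=O(r^2)$. Their $z$-derivatives are $O(r^2/\rho)=O(r)$. Item 5, its gradient and its explicit time derivative are $O((\rho+\varepsilon^{1/2})^N)=O(r^2)$. Hence

$$|\mathcal R|+|\partial_{\bar z}\mathcal R|+|\partial_t\mathcal R|\le Cr^2,$$

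which gives the equation for $z$.

Neither $\langle a,Ba\rangle$ nor the Hermitian form changes $\|a\|$. Therefore $\frac d{dt}\|a\|\le Cr^2$, and the bound $\|a\|\le2r$ persists for $|t|\le c/r$.

Finally, both $H$ and $\Omega|z|^2+h$ have time derivative $\partial_th+O(r^2)$ along the solution. So $\langle a,Ba\rangle$ changes by at most $Cr^2(1+|t|)\le Cr$. ∎

### 3.2 The coefficients

Let $\omega=\omega_*=\omega_n:=2\Omega/n$ and $A=z/\sqrt{2\Omega}$. The relevant terms of $\dot z$ are the monomials

$$M_0=A^2\bar A,\qquad M_n=\bar Aw^n\ \ (n\text{ odd}),\qquad M_n=w^{n/2}\ \ (n\text{ even}),$$

each of frequency $\Omega$. For each of them, including $M_0$, define a number $G_n$ by solving

$$D_0^2u-\big(F(K+u)'\big)'+\big(1+\tfrac12we^{ikx}\big)\sin(K+u)=G_nM_n\psi.\tag{4}$$

Here $u=(A+\bar A)\psi+\sum_Mu_MM$, the sum runs over monomials other than $1,A,\bar A$, and every monomial that does not divide $M_n$ is discarded.

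This is a finite recursion in which $(L-\nu_M^2)u_M$ is known from earlier steps. For the intermediate divisors one has $|\nu_M|\le2\Omega$ and $|\nu_M|\ne\Omega$, so Lemma 1 determines $u_M$. At $M=M_n$ the solvability condition determines $G_n$. For example,

$$G_1=\tfrac12\big\langle\psi^2,\ \cos kx\cos K+\sin K\,(L-4\Omega^2)^{-1}(\cos kx\sin K)\big\rangle,\qquad G_2=\tfrac i2\langle\psi,\sin kx\sin K\rangle .$$

We claim that $h$ contains $\beta|z|^4$, together with $2\,\mathrm{Re}(\gamma_n\bar z^2w^n)$ for odd $n$ or $2\,\mathrm{Re}(\gamma_n\bar zw^{n/2})$ for even $n$, where

$$\beta=\frac{G_0}{8\Omega^2},\qquad\gamma_n=\frac{G_n}{4\Omega}\ \ (n\text{ odd}),\qquad\gamma_n=\frac{G_n}{\sqrt{2\Omega}}\ \ (n\text{ even}).\tag{5}$$

To see this, expand the field $u$ on the surface $a=0$ in a Taylor series. Let $D=D_0+D_1$ be the derivative along the flow of $\Omega|z|^2+h$, which does not lower heights. By Step 2, the series satisfies (1) with $\partial_t$ replaced by $D$, up to monomials of height at least $\Lambda$. These do not matter, since $[M_n]\le3\Omega<\Lambda$.

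The only divisors of $M_n$ with frequency $\pm\Omega$ are $M_n$ itself and possibly $A,\bar A$. So the only relevant part of $D_1$ is a term $-ic_nM_n$ in $D_1A$. Modulo discarded monomials,

$$D^2u=D_0^2u-2\Omega c_nM_n\psi .$$

Comparison with (4) gives $G_n=2\Omega c_n$, and Hamilton's equation for $z$ then gives (5).

The main theorem needs $G_0G_n\ne0$. This holds generically at every order.

**Proposition 3.** *Fix $n\ge1$. For $k=\pi/6$, the principal value used in [4], the zeros of $G_0G_n$ as a function of $\varepsilon_2$ have no accumulation point in $[0,1)$. The same holds for all $k\ne0$ outside a finite set depending on $n$.*

*More precisely, put*

$$I(k)=\frac{4\pi k}{\sinh(\pi k/2)},\qquad\mu=\frac{k^2I(k)}{32\,\Omega^2},\qquad\alpha=\frac\kappa k .$$

*As $\varepsilon_2\to0$ one has $\Omega^2\sim\varepsilon_2\kappa^2I(\kappa)/16$, $\beta\to-\kappa^2/128$, and*

$$G_n=\begin{cases}-\Omega^2\mu^n\,\big(P_n+O(\varepsilon_2)\big),&n\text{ odd},\\[2pt] \dfrac{\sqrt8}{ik}\,\Omega^2\mu^{n/2}\,\big(P_n+O(\varepsilon_2)\big),&n\text{ even}.\end{cases}\tag{6}$$

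*Each $P_n$ is a polynomial in $\alpha^2$ that does not vanish at $\alpha=1/2$. The first ones are*

$$P_1=P_2=1,\qquad P_3=\frac{729\,(71+8\alpha^2)}{11200},\qquad P_4=\frac43 .$$

The proof is in Appendix B.

## 4 Kink Dynamics and Resonant Structures in the Field Model

Fix $s$ with $2<s\le\Lambda/(2\Omega)$, which is possible by Lemma 1, and put $r=\rho^s$.

A solution of (1) *starts near* a curve $z_*(t)$ if

$$|z(0)-z_*(0)|+\|a(0)\|_E\le r .$$

The curve is *stable* if every such solution satisfies $|z-z_*|+\|a\|\le Cr$ for $|t|\le c/r$. Since $\mathcal T$ is bi-Lipschitz, this bounds the distance between the field and $\mathcal T(z_*\psi;w)$. The curve $z_*=0$ represents the *forced vibration* of the kink, which has amplitude $O(\varepsilon)$ and the period of the drive.

**Theorem.** *Let $G_0G_n\ne0$. Put $\rho=\varepsilon^{n/2}$ for odd $n$ and $\rho=\varepsilon^{n/6}$ for even $n$. There is a curve $\hat\omega_n(\varepsilon)=2\Omega/n+O(\varepsilon^2)$ for which (a)–(c) hold when $\varepsilon$ is small and $\omega$ lies in a fixed neighbourhood of $2\Omega/n$. Write*

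$$\Delta=\frac{n(\hat\omega_n-\omega)}{2\rho^2}.$$

**(a) Odd orders.** *Fix $\eta>0$. If $|\Delta|\ge2|\gamma_n|+\eta$, the forced vibration is stable. If $|\Delta|\le2|\gamma_n|-\eta$, it is not. The edges of the tongue are therefore*

$$\omega=\hat\omega_n(\varepsilon)\pm\frac{|G_n|}{n\Omega}\,\varepsilon^n\,(1+o(1)).\tag{7}$$

*In the unstable case put*

$$\lambda=\sqrt{4|\gamma_n|^2-\Delta^2},\qquad\zeta_{\max}^2=\frac{2|\gamma_n|-\Delta\operatorname{sgn}\beta}{|\beta|}.$$

*Some solution starting near $0$ reaches $|z|=(\zeta_{\max}+o(1))\rho$ at a time $(1+o(1))\log(\rho/r)/(\lambda\rho^2)$. Every solution starting near $0$ obeys $|z|\le(\zeta_{\max}+o(1))\rho$ for $|t|\le c/r$.*

**(b) Even orders.** *For every $\Delta$ there is a stable curve $z_*=\rho\zeta_*e^{-in\omega t/2}$, which has the period of the drive. For bounded $\Delta$ one has $c\le|\zeta_*|\le C$. At $\Delta=0$, every solution starting near $0$ satisfies*

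$$\max_{|t|\le c/r}|z|=\big((2|\gamma_n|/|\beta|)^{1/3}+o(1)\big)\,\varepsilon^{n/6}.$$

**(c) No escape.** *Fix $R>0$. For either parity and every $\Delta$, if $|z(0)|\le R\rho$ and $\|a(0)\|_E\le r$, then*

$$\|\phi-K\|_{H^1}+\|\phi_t\|_{L^2}\le C(\varepsilon+\rho)\qquad\text{for }|t|\le c/r .$$

*In particular, every point where $\phi=\pi$ lies within $C(\varepsilon+\rho)$ of the bottom of the well.*

**(d) Other frequencies.** *No condition on the $G_n$ is needed here. If $2\Omega/\omega_*$ is not an integer, then for $\omega$ near $\omega_*$ and small $\varepsilon$ the forced vibration is stable, with $\rho=\varepsilon^{\Omega/\omega_*}$.*

With the largest allowed $s$, the time $c/r$ equals $c\,\varepsilon^{-\Lambda/(2\omega_n)}$ for odd $n$ and $c\,\varepsilon^{-\Lambda/(6\omega_n)}$ for even $n$. It exceeds the resonance time $\rho^{-2}$ by a factor of at least $c\rho^{-1/2}$.

**Proof.** *The slow equation.* Apply Proposition 2 with $\omega_*=\omega_n$. Its hypothesis $\varepsilon\le\rho^{2/n}$ holds for both parities. Substitute

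$$z=\rho\zeta e^{-in\omega t/2},\qquad\tau=\rho^2t .$$

Every resonant monomial becomes independent of time, and (2) turns into

$$i\zeta_\tau=\partial_{\bar\zeta}\mathcal E+O(r^2/\rho^3),\qquad\mathcal E=\rho^{-4}\Big[\big(\Omega-\tfrac{n\omega}2\big)\rho^2|\zeta|^2+h(\rho\zeta,\varepsilon)\Big].\tag{8}$$

This holds for $|\tau|\le c\rho^2/r$, as long as $\zeta$ stays in a fixed disc.

The terms $|z|^2|w|^{2l}$ of $h$ add up to $\Sigma(\omega,\varepsilon)|z|^2$, where $\Sigma$ and $\partial_\omega\Sigma$ are $O(\varepsilon^2)$. Define $\hat\omega_n$ as the solution of $\Omega-n\omega/2+\Sigma=0$. The coefficient of $|\zeta|^2$ in $\mathcal E$ is then $\Delta(1+O(\varepsilon^2))$.

A resonant monomial has size

$$\rho^{j+j'}\,\varepsilon^{\,n|j-j'|/2+2\min(l,l')},$$

and $j-j'$ must be even when $n$ is odd. So, apart from $\Sigma|z|^2$ and the terms identified in (5), every term of $h$ is $O(\rho^6+\rho^4\varepsilon^2)$. Also $|\omega-\omega_n|\le C(\varepsilon^2+\rho^2|\Delta|)$. It follows that, on any fixed disc,

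$$\|\mathcal E-\mathcal E_0\|_{C^3}\le C(\varepsilon^2+\rho^2)(1+|\Delta|),\tag{9}$$

where

$$\mathcal E_0=\Delta|\zeta|^2+\beta|\zeta|^4+\begin{cases}2\,\mathrm{Re}(\gamma_n\bar\zeta^2),&n\text{ odd},\\2\,\mathrm{Re}(\gamma_n\bar\zeta),&n\text{ even}.\end{cases}$$

Along a solution of (8),

$$|\mathcal E_\tau|\le C|\nabla\mathcal E|\,r^2/\rho^3 .\tag{10}$$

Over the whole time interval, $\mathcal E/(1+|\Delta|)$ therefore changes by $O(r/\rho)$. By (9), $\mathcal E_0/(1+|\Delta|)$ changes by $o(1)$.

*Proof of (c).* For large $|\Delta|$ one has $\mathcal E_0/\Delta=|\zeta|^2+O(1/|\Delta|)$ on the disc $|\zeta|\le R+1$, so $\zeta$ cannot reach its boundary. For bounded $\Delta$ one has $|\mathcal E_0|\to\infty$ as $|\zeta|\to\infty$, because $\beta\ne0$. In both cases $\zeta$ stays in a fixed disc, and Proposition 2 applies throughout. Hence

$$\|U\|_E\le C(\varepsilon+\rho+r^{1/2})\le C(\varepsilon+\rho).$$

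The statement about the position follows from $H^1\subset L^\infty$ and $K'>0$.

*A stability criterion.* Let $\zeta_*$ be a critical point of $\mathcal E$ at which the Hessian of $\mathcal E/(1+|\Delta|)$ is definite, uniformly in the parameters. Near $\zeta_*$ the quantity

$$\big(|\mathcal E-\mathcal E(\zeta_*)|/(1+|\Delta|)\big)^{1/2}$$

is comparable to $|\zeta-\zeta_*|$. By (10) its derivative is $O(r^2/\rho^3)$, so it changes by $O(r/\rho)$ in total. The corresponding curve $z_*$ is therefore stable.

*Proof of (a).* The function $\mathcal E$ is even, so $0$ is a critical point. The Hessian of $\mathcal E_0$ there has eigenvalues $2(\Delta\pm2|\gamma_n|)$. This gives stability for $|\Delta|\ge2|\gamma_n|+\eta$.

For $|\Delta|\le2|\gamma_n|-\eta$ the origin is a saddle. In its eigencoordinates,

$$\partial_\tau\xi_\pm=\pm(\lambda+o(1))\xi_\pm+O(|\xi|^3)+O(r^2/\rho^3).$$

Start with $a=0$, $\xi_-=0$, $\xi_+>0$ and $|\zeta|=r/\rho$. The last error is $o(r/\rho)$ because $s>2$. While $|\zeta|\le\delta$, with $\delta$ small and fixed, the cone $|\xi_-|\le\xi_+$ is therefore invariant, and

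$$\partial_\tau\xi_+=(\lambda+O(\delta^2)+o(1))\,\xi_+ .$$

Thus $|\zeta|$ reaches $\delta$ at $\tau=(\lambda^{-1}+O(\delta^2)+o(1))\log(\rho/r)$. This is well inside the allowed interval.

Every solution starting near $0$ has $\mathcal E_0=o(1)$ throughout. With a suitable polar angle $\vartheta$, the set $\mathcal E_0=0$ is the figure eight

$$|\zeta|^2=-(\Delta+2|\gamma_n|\cos2\vartheta)/\beta .$$

Its largest radius is $\zeta_{\max}$, which gives the upper bound. It contains no critical point other than $0$. The growing solution therefore follows one loop to its tip in a further bounded slow time. Since $\delta$ is arbitrary, the stated time follows. Formula (7) follows from (5).

*Proof of (b).* For large $|\Delta|$ there is a critical point $\zeta_*\approx-\gamma_n/\Delta$ with Hessian close to $2\Delta$ times the identity.

For bounded $\Delta$, change the sign of $\mathcal E_0$ and rotate $\zeta$ if necessary, so that $\beta>0$ and $\gamma_n<0$. The equation $\Delta+2\beta x^2=|\gamma_n|/x$ has a unique root $x>0$. This root is a critical point of $\mathcal E_0$, with Hessian eigenvalues $2|\gamma_n|/x$ and $2|\gamma_n|/x+8\beta x^2$.

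In both cases the critical point persists for $\mathcal E$ by (9), and the stability criterion applies.

At $\Delta=0$ the set $\mathcal E_0=0$ is a closed curve through the origin. It has no critical points, and its largest radius is $(2|\gamma_n|/|\beta|)^{1/3}$. A solution starting near $0$ stays within $o(1)$ of this curve and traverses it in bounded slow time.

*Proof of (d).* None of the terms $z,z^2$ or their conjugates, multiplied by powers of $w,\bar w$, is resonant. Hence $h=\Sigma|z|^2+O(|z|^3)$ with $\Sigma$ real, and (2) gives $\frac d{dt}|z|\le C(|z|^2+r^2)$. So $|z|\le2r$ for $|t|\le c/r$. ∎

### Comparison with the Mathieu equation

The Mathieu equation has a tongue of width proportional to $\varepsilon^n$ at every order [15], with unbounded growth inside it. The field behaves differently.

| Order | Type of resonance | Width in $\omega$ | Resonant amplitude |
|---|---|---|---|
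| $n$ odd | parametric tongue | $2\lvert G_n\rvert\varepsilon^n/(n\Omega)$ | of order $\varepsilon^{n/2}$ |
| $n$ even | forced resonance | of order $\varepsilon^{n/3}$ | of order $\varepsilon^{n/6}$ |

The Mathieu equation of [4] is homogeneous. It therefore omits the force that the wave exerts on a kink resting at the bottom of the well. That force and its harmonics produce the even resonances.

The same force changes the odd tongues. A Mathieu equation with the correct first tongue would have $81/64$ in place of $P_3$ in (6). For $k=\pi/6$ and a low barrier, the third tongue of the field is wider than this by the factor $657/175\approx3.75$.

Part (c) shows that instability at the bottom of a tongue does not imply escape. The pinning frequency changes with amplitude and detunes the kink from the drive. This gives a proved mechanism for trapping inside the tongues, the effect seen in the simulations of [4].

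## 5 Conclusions and Future Challenges

We have determined the small-drive resonance structure of a pinned kink directly from the field equation, at every order. The results give the edges, growth rates and saturation amplitudes of the odd tongues. They also identify the even resonances as forced ones and show that the kink stays in its well.

The theorem has four limits.

- It is asymptotic in $\varepsilon$, and the threshold is not explicit. It does not describe the irregular pattern of escape that [4] reports at finite drive.
- It covers long but finite times. Harmonics that reach the continuous spectrum should eventually radiate, as in [16].
- The initial radiation, measured from the driven kink, must be at most $r$. The undriven kink at rest has $\|Z(0)\|_E=O(\varepsilon)$. It is covered at $n=2$ by taking $s=5/2$, but not in general.
- At each order, a discrete and possibly empty set of barrier heights is excluded.

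Treating larger initial radiation seems to require local decay estimates in the periodic medium. Locating the escape threshold at finite drive also remains open.

## 6 Appendix

### A. Proof of Lemma 1

*Existence and uniqueness.* On $x>0$ put $\theta=2\pi-K$, so that $(F\theta')'=\sin\theta$ and $\theta(0)=\pi$. Minimize

$$\int_0^\infty\big(\tfrac12F\theta'^2+1-\cos\theta\big)\,dx$$

over $\theta\in H^1$ with $\theta(0)=\pi$. Replacing $\theta$ by its distance to $2\pi\mathbb Z$ preserves this integral, and the integral is coercive for $0\le\theta\le\pi$. So a minimizer exists in that range. Uniqueness for the differential equation gives $0<\theta<\pi$ for $x>0$. Then $F\theta'$ increases to $0$, and $\theta'<0$.

Uniqueness of the kink follows from the standard argument for concave nonlinearities [17]. Given two solutions, put $v_i=\pi-\theta_i$. On a maximal interval where $v_1>v_2$, the function $F(v_2v_1'-v_1v_2')$ has derivative

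$$v_1v_2\Big(\frac{\sin v_2}{v_2}-\frac{\sin v_1}{v_1}\Big)>0 .$$

But it is nonnegative at the left end and nonpositive at the right end, a contradiction.

*The profile.* Put $y=\int_0^xF^{-1/2}dx$ and $b=F'/(2\sqrt F)$. Then

$$\theta_{yy}+b\theta_y=\sin\theta,\qquad|b|\le b_0=\kappa/\sqrt2<0.1852 .$$

Define $p>0$ by $\theta_y=-2p\sin(\theta/2)$. Multiplying the equation by $\theta_y$ and integrating gives

$$(p^2-1)\sin^2\frac\theta2=\frac12\int_y^\infty b\,\theta_y^2\,dy .\tag{11}$$

By (11), the supremum $m$ of $|\theta_y|$ on $[y,\infty)$ satisfies $m^2\le\theta^2+2b_0m\theta$. Hence $\bar p=\sup p$ is finite. Moreover,

$$\int_y^\infty\theta_y^2\,dy\le4\bar p\,\big(1-\cos\tfrac\theta2\big)\le4\bar p\sin^2\tfrac\theta2 ,$$

so $|p^2-1|\le2b_0\bar p$. This gives $\bar p<1.21$, $|p^2-1|<0.45$ and $p>0.74$.

With $q(x)=\int_0^yp\,dy$ we have $\sin(\theta/2)=\operatorname{sech}q$. Since $F\le1$ on $[0,6]$ and $F\le2$ everywhere,

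$$q(x)\ge0.74\,x\quad(x\le6),\qquad q(12)-q(6)\ge3.13 .\tag{12}$$

*The gap.* On $[0,12]$ we have $b\ge0$. By (11) and (12), for all $x>0$,

$$(p^2-1)\sin^2(\theta/2)\ge-0.45\operatorname{sech}^2q(12)>-10^{-6}.$$

The function $f=\cos(\theta/2)$ is positive for $x>0$, and direct differentiation gives

$$Lf=\big[1+(p^2-1)\sin^2(\theta/2)\big]f\ge\Lambda^2f .$$

For $v$ compactly supported in $x>0$,

$$\langle Lv,v\rangle=\int Ff^2\big((v/f)'\big)^2+\int\frac{Lf}f\,v^2 .$$

By symmetry and density, $\langle Lv,v\rangle\ge\Lambda^2\|v\|^2$ for all $v\in H^1$ with $v(0)=0$. This subspace has codimension one. So the spectrum below $\Lambda^2$ consists of at most one simple eigenvalue.

Differentiating the static equation in $y$ gives

$$LK_y=b_yK_y,\qquad b_y=F''/2-b^2\le\varepsilon_2\kappa^2/2 .$$

The eigenvalue therefore exists and satisfies $\Omega^2\le\varepsilon_2\kappa^2/2$. As a ground state, $\psi$ is positive and even.

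*Positivity of $\Omega^2$.* From $L(FK')=-F'\sin K$ we obtain

$$\Omega^2\langle\psi,FK'\rangle=2\varepsilon_2\kappa\int_0^\infty e(x)\sin\kappa x\,dx,\qquad e=\psi\sin\theta .\tag{13}$$

Suppose $\Omega^2\le0$. By (12), $\theta<\pi/2$ for $x\ge1.2$. There $(F\psi')'>0$, so $\psi$ and $e$ decrease. The integral over $[24,\infty)$ is then nonnegative, and

$$\kappa\int_0^{24}e\sin\kappa x\,dx\ge e(6)\cos(1.2\kappa)+e(12)-2e(12)\ge0.95\,e(6)-e(12).$$

Since $\sin\theta=2\operatorname{sech}q\tanh q$, (12) gives $e(12)<0.1\,e(6)$. The right side of (13) is thus positive, a contradiction.

*Analyticity.* The operator $L$ is invertible on odd functions, also at $\varepsilon_2=0$. The implicit function theorem gives a local analytic branch of solutions, with perturbations in any Sobolev space. The branch keeps $0<\theta<\pi$, by $C^1$ closeness on compact sets and the maximum principle in the tail. By uniqueness it equals $K$. The simple isolated eigenvalue and its eigenfunction are then analytic too. ∎

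### B. Proof of Proposition 3

By Lemma 1 and the recursion (4), each $G_n$ is analytic for $0<\varepsilon_2<1$. It therefore suffices to prove the stated asymptotics and that $P_n\ne0$ at $\alpha=1/2$, which corresponds to $k=\pi/6$. A nonzero polynomial has finitely many roots, so the claim for other $k$ follows as well.

*The low-barrier limit.* At $\varepsilon_2=0$ the kink is $K_0=4\arctan e^x$. We have $\psi=K_0'/\sqrt8$ and $\int e^{ikx}K_0'^2dx=I(k)$. Pairing $LK'=(F'K')'$ with $\psi$ shows that $\Omega_1^2=\Omega^2/\varepsilon_2$ is analytic at zero, with value $\kappa^2I(\kappa)/16$.

In (4) put $w=\varepsilon_2\tilde w$, $\hat D=D_0/\Omega$ and

$$K+u=K_X+\varepsilon_2\xi,\qquad K_X=K(x-X).$$

Here $X$ and $\xi$ are truncated polynomials without constant term, and the coefficients of $\xi$ are orthogonal to $K_0'$. Using the static equation and dividing by $\varepsilon_2$, we get

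$$\Omega_1^2\hat D^2K_X+\big[(\cos\kappa x-\cos\kappa(x-X))K_X'\big]'+(\cos K_X-\partial_x^2)\xi+\tfrac12\tilde we^{ikx}\sin K_X+O(\varepsilon_2)=\frac{G_nM_n}{\varepsilon_2}\psi .\tag{14}$$

This is a triangular system for the coefficients $(X_M,\xi_M)$, and its left side is analytic at $\varepsilon_2=0$. The coefficients of $A,\bar A$ are prescribed and analytic, with $X_A,X_{\bar A}\to-1/\sqrt8$.

At $\varepsilon_2=0$ the operator $\cos K_0-\partial_x^2$ is invertible on the orthogonal complement of $K_0'$. Pairing with $K_0'$ gives $X_M$ the factor $8\Omega_1^2(\nu_M^2/\Omega^2-1)$, which is nonzero for the intermediate divisors. For $M=M_n$ we use the free multiple of $\psi$ in $u_M$ to set $X_M=0$, and solve for the coefficient on the right instead. All unknowns are therefore analytic at $\varepsilon_2=0$.

Now set $\varepsilon_2=0$ and pair (14) with $K_0'(x-X)$. The term in $\xi$ drops out. The other three terms give

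$$-8\Omega_1^2\hat D^2X-\tfrac\kappa2I(\kappa)\sin\kappa X-\tfrac{ik}4I(k)\,\tilde we^{ikX}.$$

With $Y=ikX$ and $W=\mu w$, the limiting equation is

$$\hat D^2Y+\alpha^{-1}\sinh\alpha Y-We^Y=-\frac{ik}{\sqrt8}\,\frac{G_nM_n}{\Omega^2}.\tag{15}$$

The part of $Y$ linear in $A,\bar A$ is $-ik(A+\bar A)/\sqrt8$. The coefficient of $A^2\bar A$ gives $G_0/\Omega^2\to-\kappa^2/16$, and hence the limit of $\beta$.

From now on $Y=\sum_{j\ge1}Y_jW^j$ denotes the part independent of $A,\bar A$, and subscripts denote coefficients of powers of $W$. Equation (15) gives

$$\Big(1-\frac{4j^2}{n^2}\Big)Y_j=\Pi_j,\qquad\Pi=We^Y-\alpha^{-1}\sinh\alpha Y+Y .\tag{16}$$

For even $n$ this holds for $j<n/2$, and (6) follows with $P_n=\Pi_{n/2}$.

For odd $n$ it holds for $j\le n$. Put

$$Q=We^Y-\cosh\alpha Y+1,\qquad d_j=\frac{4j(n-j)}{n^2}.$$

The terms of (15) linear in $\bar A$ then give (6) with

$$P_n=\sum_{0=j_0<j_1<\dots<j_l=n}\frac{Q_{j_1-j_0}\cdots Q_{j_l-j_{l-1}}}{d_{j_1}\cdots d_{j_{l-1}}}.\tag{17}$$

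The listed values of $P_n$ follow from (16) and (17). The Mathieu equation corresponds to $Q=W$. In the rest of the proof $\alpha=1/2$.

*Even orders.* Put $J=We^Y$. We show by induction that

$$0<\tfrac59J_j\le\Pi_j\le J_j\qquad(1\le j\le n/2).$$

For $j=1$ both coefficients equal 1. Assume the claim below $j$. Then for $i<j$ we have $Y_i>0$ and $J_i\ge(1-i^2/j^2)Y_i$.

The identity $WJ'=J+WY'J$ gives

$$(j-1)J_j=\sum_{i=1}^{j-1}iY_iJ_{j-i}\ge\frac{3j}8\sum_{i=1}^{j-1}Y_iY_{j-i}.$$

In the last step we symmetrized under $i\leftrightarrow j-i$ and used, with $t=i/j$,

$$t\big(1-(1-t)^2\big)+(1-t)(1-t^2)=1-t(1-t)\ge\tfrac34 .$$

Thus $Y^2/2\le\frac43J$ coefficientwise up to degree $j$. Since $Y'J\le J'$ coefficientwise, differentiation and induction on $l$ give $Y^l/l!\le\frac43J$ for every $l\ge2$. Consequently,

$$0\le J_j-\Pi_j\le\tfrac43J_j\sum_{l\ge1}4^{-l}=\tfrac49J_j .$$

This closes the induction and proves $P_n>0$.

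*Odd orders.* The terms of (17) have both signs, so we use the 2-adic valuation $v$, the exponent of 2 in a rational number.

The factors $1-4j^2/n^2$ have valuation zero, and $v(2^l/l!)\ge1$ for $l\ge1$. Induction in (16) then shows that $Y/4$, as a series in $W/4$, has coefficients of nonnegative valuation. The same is therefore true of $Q/2$. Hence

$$v(Q_i)\ge1-2i,\qquad Q_1=1,\qquad v(Q_2)=v(Y_1-Y_1^2/8)=-3 .$$

Since $n$ is odd, $v(d_j)\ge3$. Equality holds exactly when $j\equiv2$ or $j\equiv n-2\pmod4$.

Multiply (17) by $d_1\cdots d_{n-1}$. A step of length $i$ now contributes $Q_i$ times the $i-1$ factors $d_j$ that it skips. The valuation of this contribution is:

- zero, for $i=1$;
- nonnegative, for $i=2$, and zero exactly when the skipped index has $v(d_j)=3$;
- at least $i-2>0$, for $i\ge3$.

So every term has nonnegative valuation. The terms of valuation zero correspond to sets of pairwise nonadjacent indices with $v(d_j)=3$.

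These indices form separated pairs. They are $(2,3),(6,7),\dots,(n-3,n-2)$ if $n\equiv1\pmod4$, and $(1,2),(5,6),\dots,(n-2,n-1)$ if $n\equiv3\pmod4$. In each pair one may skip the first index, the second, or neither. The number of terms of valuation zero is thus a power of 3, which is odd. The sum has valuation zero, and $P_n\ne0$. ∎
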